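\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
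\newcommand{\bY}{\mathbf{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ov}{\overline}

\title{Computing Lewis Weights to High Precision\\ with $\widetilde O(\sqrt p)$ Leverage-Score Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell_p$-Lewis weights of a matrix are usually computed by repeatedly rescaling its rows and evaluating leverage scores. Among bounds that are polylogarithmic in the dimensions and the accuracy, the best known for $p\ge4$ is $O(p\log(pm/\eps))$ evaluations, due to Padmanabhan and, independently, Chen. We reduce the dependence on $p$ from linear to square root.

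For $\bA\in\R^{m\times n}$ partitioned into row blocks whose ranks sum to $R\le m$, we compute coordinatewise $\eps$-approximate block Lewis weights with
\[
O\left(\sqrt p\,\log^{3/2}(pR)+\sqrt p\,\log(1/\eps)\right)
\]
leverage-score-vector computations. The algorithm is deterministic, is never asymptotically slower than the previous bound, and tolerates approximate leverage scores. It also yields a $(1+\eps)$-approximate John ellipsoid from $O(\eps^{-1/2}\log^2(2m/\eps))$ computations, compared with the $O(\eps^{-1}\log(m/n))$ of Cohen, Cousins, Lee, and Yang.

The algorithm is Nesterov's method with a power-function mirror map and a floor on the weights. The analysis has two parts. An inequality for the log-determinant shows that the accelerated rate holds as long as no mirror weight more than doubles in a step. A coordinatewise invariant shows that this never happens.
\end{abstract}

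\section{Introduction}\label{sec:intro}

Many algorithms for a tall matrix $\bA$ start by giving each row a score that reflects how much it matters. In Euclidean problems the right scores are the \emph{leverage scores} $\tau_j(\bA):=\mathbf a_j^\top(\bA^\top\bA)^{-1}\mathbf a_j$, where $\mathbf a_j^\top$ is the $j^{\rm th}$ row. In $\ell_p$ problems this role is played by the \emph{Lewis weights}. They govern $\ell_p$ row sampling~\cite{CP15} and define a nearly optimal barrier for polytopes~\cite{LS19}, and their limit as $p\to\infty$ describes the John ellipsoid.

Leverage scores have a closed form, whereas Lewis weights are defined implicitly. The cost of Lewis weights is therefore measured by the number of rescaled copies of $\bA$ whose leverage scores must be computed. Recent work has lowered this number from $\widetilde O(p^3)$~\cite{FLPS22} to $\widetilde O(p^2)$~\cite{GSZ26} and then to $\widetilde O(p)$~\cite{Pad26}. Near its minimizer, the underlying convex program has condition number $O(p)$, so the last bound is what one expects from gradient descent. This leads to the question we study: \emph{Can momentum bring the count down to $\widetilde O(\sqrt p)$, on every matrix and without a warm start?} We show that it can.

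Like~\cite{Pad26}, we work with blocks of rows.

\begin{definition}[Lewis weights~\cite{Lew78,CP15,JLLS23}]\label{def:LW}
Let $p>2$, and let $\bA\in\R^{m\times n}$ have full column rank and be partitioned into nonzero row blocks $\bA_{[i]}\in\R^{m_i\times n}$, $i\in[k]$. Write $\tau_{[i]}(\bB)$ for the sum of the leverage scores of the rows of $\bB$ in block $i$. The block $\ell_p$-Lewis weights of $\bA$ form the unique $\ov\bw\in\R^k_{>0}$ with
\begin{equation}\label{eq:LW}
\ov w_i=\tau_{[i]}\big(\ov{\mathbf W}^{1/2-1/p}\bA\big)\quad\text{for all }i\in[k],\qquad
\ov{\mathbf W}:=\Diag(\ov w_1\bI_{m_1},\dots,\ov w_k\bI_{m_k}).
\end{equation}
When every block is one row, these are the (row-wise) $\ell_p$-Lewis weights.
\end{definition}

For existence and uniqueness in the block case, see~\cite{JLLS23,Pad26}. We call $\widehat\bw$ an \emph{$\eps$-estimate} of $\ov\bw$ if $(1-\eps)\ov w_i\le\widehat w_i\le(1+\eps)\ov w_i$ for all $i$. A \emph{leverage-score-vector computation} returns the leverage scores of $\Diag(d_1\bI_{m_1},\dots,d_k\bI_{m_k})\bA$ for positive $d_1,\dots,d_k$ of our choice.

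\subsection{Our contribution}

Our main theorem uses the same model and gives the same output guarantee as the main theorem of~\cite{Pad26}, whose bound is $O(p\log(p\sqrt R/\eps))$.

\begin{theorem}[Block Lewis weights]\label{thm:main}
Let $\bA$ be as in Definition~\ref{def:LW}, and put $R:=\sum_{i=1}^k\rank(\bA_{[i]})$. For $p\ge4$ and $\eps\in(0,1)$, Algorithm~\ref{alg:main} returns an $\eps$-estimate of the block $\ell_p$-Lewis weights of $\bA$ using
\begin{equation}\label{eq:bound}
O\left(\min\left\{\sqrt p\,\log^{3/2}(pR),\ p\log(pR)\right\}+\sqrt p\,\log\frac1\eps\right)
\end{equation}
exact leverage-score-vector computations.
\end{theorem}

Taking one row per block gives $R=m$.

\begin{corollary}\label{cor:rows}
Let $\bA\in\R^{m\times n}$ have full column rank and no zero rows. For $p\ge4$ and $\eps\in(0,1)$, an $\eps$-estimate of its $\ell_p$-Lewis weights can be found with $O(\sqrt p\log^{3/2}(pm)+\sqrt p\log(1/\eps))$ exact leverage-score-vector computations.
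\end{corollary}

The algorithm needs no change when the leverage scores are inexact.

\begin{theorem}[Block Lewis weights via approximate leverage scores]\label{thm:approx}
Theorem~\ref{thm:main} remains true if every leverage score is returned with an arbitrary relative error of at most $\eps/(160\,p^{3/2}\sqrt n)$.
\end{theorem}

\begin{remark}
We add some comments on the scope of these results.
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item The bound~\eqref{eq:bound} is always $O(p\log(p\sqrt R/\eps))$. The coefficient of $\log(1/\eps)$ improves by a factor $\sqrt p$. The remaining term improves by a factor $\sqrt{p/\log(pR)}$ once $p\ge\log(pR)$. For $2<p<4$, the bound of~\cite{Pad26} already has the form~\eqref{eq:bound}.
\item Theorem~\ref{thm:approx} also asks less of each computation than~\cite{Pad26}, which needs relative error $O(\eps/(p^2\sqrt n))$.
\item No sharper analysis of the iteration in~\cite{Pad26} can give these results, because that iteration needs $\Omega(p\log(1/\eps))$ steps on a $2\times1$ matrix (Proposition~\ref{prop:lower}). We do not claim that $\sqrt p$ is optimal among all algorithms.
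\item We work in exact real arithmetic. Besides one leverage-score-vector computation, a step uses $O(m)$ arithmetic operations and real powers. The ranks may be replaced throughout by any upper bounds, such as $m_i$.
\end{enumerate}
\end{remark}

\paragraph{Proof technique.}
We keep two weight vectors, a fast \emph{mirror} iterate $\bz$ and its running average $\bv$. The textbook analysis of acceleration needs the curvature of the objective near $\bv$ to be dominated by the curvature of the mirror map near $\bz$. Here this fails when $z_i\gg v_i$. Since $z_i/v_i$ can be as large as the reciprocal of the step size, this is enough to cancel the gain from momentum.

Our first ingredient (Lemma~\ref{lem:matrix}) removes the ratio $z_i/v_i$ from the analysis. In directions where $\bz$ contributes much more to the Gram matrix than $\bv$ does, the error of a step is absorbed by a negative term that the usual proof discards. The lemma needs only that no coordinate of $\bz$ more than doubles in the step.

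Our second ingredient (Lemmas~\ref{lem:invariant} and~\ref{lem:tame1}) shows that this condition holds automatically. Let the step size be $\theta$. The average $\bv$ shrinks by at most a factor $1-\theta$ per step, so the scores that drive $\bz$ can rise only slowly. Informally, $\log z_i$ then has upward acceleration $O(p\theta^2)$. A floor confines it to an interval of length $L=O(\log(pR))$, and over that distance it can reach a speed of only $O(\sqrt{p\theta^2L})$. Hence $\theta\approx1/\sqrt{pL}$ is safe. This gives a constant-factor estimate, after which we restart inside a box where $\theta\approx1/\sqrt p$ is safe.

\subsection{Prior work}

\paragraph{High-precision Lewis weights.}
Cohen and Peng~\cite{CP15} gave a contractive iteration for $p<4$. For $p\ge4$, the method of Lee and Sidford~\cite{LS19} uses $\widetilde O(p^2\sqrt n)$ leverage-score-vector computations. Fazel, Lee, Padmanabhan, and Sidford~\cite{FLPS22} removed the polynomial dependence on the dimension, with $O(p^3\log(mp/\eps))$ computations. Gribling, Sidford, and Zhang~\cite{GSZ26} improved this to $\widetilde O(p^2)$.

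The closest work is that of Padmanabhan~\cite{Pad26}. It shows that iterating~\eqref{eq:LW} directly, as in~\cite{Lee16}, contracts a KL divergence by $1-2/p$ per step. It also reports that Li Chen independently obtained the row-wise bound. Chu and Li~\cite{CL26} have since studied Lewis weights as an application of the multiplicative gradient method, which does not use momentum. We know of no earlier high-precision bound that is sublinear in $p$ and polylogarithmic in the dimensions.

We reuse several elements of these papers. The objective~\eqref{eq:objective} comes from~\cite{LS19,FLPS22}. The mirror map is that of the second algorithm of~\cite{GSZ26}. Reading off the weights from a Gram matrix that is close to optimal in log-determinant divergence follows~\cite{GSZ26,Pad26}.

\paragraph{Acceleration in non-Euclidean geometry.}
Our update is Nesterov's method~\cite{Nes83} in the form of Auslender and Teboulle~\cite{AT06} and Tseng~\cite{Tse08}. Our potential follows the primal-dual view of that method due to Lan and Zhou~\cite{LZ18}. Relative smoothness alone does not permit acceleration~\cite{DTdB22}. Hanzely, Richt\'arik, and Xiao~\cite{HRX21} obtain accelerated rates under a ``triangle scaling'' condition on the mirror map. For D-optimal design they observe acceleration numerically, and~\cite{Sci26,YTT26} give recent variants of such methods. Lemma~\ref{lem:matrix} takes the place of triangle scaling for our objective. The general idea of using nonnegativity to treat large gradients separately is familiar from the packing solvers of Allen-Zhu and Orecchia~\cite{AO19}. Lemma~\ref{lem:invariant} is a discrete relative of Landau's inequality between a function and its first two derivatives.

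\subsection{Applications}

\paragraph{John ellipsoids and D-optimal design.}
Let $\bA$ have rows $\mathbf a_i^\top$. Following~\cite{CCLY19}, a \emph{$(1+\eps)$-approximate John ellipsoid} of the polytope $\{\by:\|\bA\by\|_\infty\le1\}$ is given by $\bx\in\R^m_{\ge0}$ with
\begin{equation}\label{eq:john}
\sum_{i=1}^m x_i=n\qquad\text{and}\qquad \mathbf a_i^\top\big(\bA^\top\Diag(\bx)\bA\big)^{-1}\mathbf a_i\le1+\eps\quad\text{for all }i\in[m].
\end{equation}
This is also the standard certificate that $\bx/n$ is a nearly D-optimal design. Cohen, Cousins, Lee, and Yang~\cite{CCLY19} find such an $\bx$ with $O(\eps^{-1}\log(m/n))$ leverage-score-vector computations. Later work such as~\cite{WY24} makes the iterations cheaper without reducing their number. Li, Yu, Jiang, Gao, and Han~\cite{LYJGH26} obtain a much better dependence on $\eps$ for nondegenerate instances, after a setup phase whose length depends on the conditioning of $\bA$. Our bound holds for every instance.

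\begin{corollary}\label{cor:john}
Let $\bA\in\R^{m\times n}$ have full column rank and no zero rows, and let $\eps\in(0,1)$. A vector satisfying~\eqref{eq:john} can be found with $O(\eps^{-1/2}\log^2(2m/\eps))$ leverage-score-vector computations.
\end{corollary}

The proof is in Appendix~\ref{app:john}. To our knowledge, this is the first bound for the problem that is $o(1/\eps)$, polylogarithmic in the dimensions, and free of condition numbers.

\paragraph{Lewis barriers.}
The barrier of~\cite{LS19} takes $p=\Theta(\log m)$. In this regime our gain is confined to the accuracy term. The count drops from $O(\log^2m+\log m\cdot\log(1/\eps))$ to $O(\log^2m+\sqrt{\log m}\cdot\log(1/\eps))$.

\subsection{Notation and preliminaries}

Vectors and matrices are bold. Powers and inequalities of vectors are coordinatewise, and logarithms are natural. From now on $p\ge4$, and
\[
r_i:=\rank(\bA_{[i]}),\qquad \gamma:=1-\frac2p,\qquad \alpha:=\frac2{p-2}.
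\]
Thus $2/p\le\alpha\le\min\{1,4/p\}$, $1+\alpha=1/\gamma$, and $1+1/\alpha=p/2$. For $\bv\in\R^k_{>0}$, define the Gram matrix and the \emph{scores}
\[
\bH(\bv):=\sum_{i=1}^kv_i\bA_{[i]}^\top\bA_{[i]},\qquad s_i(\bv):=\Tr\big(\bA_{[i]}\bH(\bv)^{-1}\bA_{[i]}^\top\big).
\]
After block $i$ is scaled by $\sqrt{v_i}$ for every $i$, its total leverage score is $v_is_i(\bv)$. So one leverage-score-vector computation gives $\bs(\bv)$. If it has relative error $\eta$, it gives a vector $\widetilde\bs$ with $(1-\eta)\bs(\bv)\le\widetilde\bs\le(1+\eta)\bs(\bv)$. We call this an \emph{$\eta$-accurate query at $\bv$}.

\begin{fact}\label{fact:scores}
For $\bv,\bv'\in\R^k_{>0}$ and $c>0$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item if $\bv'\ge c\bv$, then $\bs(\bv')\le\bs(\bv)/c$;
\item each $s_i$ is convex;
\item $0<v_is_i(\bv)\le r_i$ for all $i$, and $\sum_iv_is_i(\bv)=n$.
\end{enumerate}
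\end{fact}

Put $\ov\bz:=\ov\bw^{\gamma}$, $\ov\by:=\ov\bw^{2/p}=\ov\bz^{\alpha}$, and $\ov\bH:=\bH(\ov\bz)$. Then~\eqref{eq:LW} says that $\bs(\ov\bz)=\ov\by$. Fact~\ref{fact:scores}(c) gives $\ov\bw\le\br$ and $\sum_i\ov w_i=n\le R$.

\emph{Convention: whenever $y$ and $z$ carry the same decorations, $z=y^{1/\alpha}$, so that $yz=y^{p/2}$.} We use the Bregman divergences of $-\log\det$ and of $\frac2py^{p/2}$:
\[
\calD(\bX,\bY):=\Tr(\bY^{-1}\bX)-n-\log\det(\bY^{-1}\bX),\qquad
d(y,y'):=\tfrac2p\big(y^{p/2}-(y')^{p/2}\big)-z'(y-y').
\]
Both are nonnegative. For vectors, $d(\by,\by'):=\sum_id(y_i,y_i')$.

\begin{fact}\label{fact:d}
For $y,y',y''>0$:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $d(y,y')=\int_z^{z'}(x^\alpha-y)\,dx$, and $d(y,y')+d(y',y)=(z-z')(y-y')$;
\item $d(y,y'')=d(y,y')+d(y',y'')+(z'-z'')(y-y')$;
\item if $z'\le2z$, then $d(y,y')\ge\alpha y(z'-z)^2/(4z)$;
\item if $y\ge y'$, then $d(y,y')\le y^{p/2}$.
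\end{enumerate}
\end{fact}

Both facts are elementary, and we prove them in Appendix~\ref{app:facts}.

\section{Algorithm and analysis}\label{sec:main}

Section~\ref{sec:exact} presents the algorithm and proves Theorem~\ref{thm:main}. Its lemmas allow $\eta$-accurate queries, with $\eta=0$ being the exact case. Section~\ref{sec:approx} then has only one error term to bound in order to prove Theorem~\ref{thm:approx}.

\subsection{Computing via exact leverage scores}\label{sec:exact}

The vector $\ov\bz$ minimizes the convex function
\begin{equation}\label{eq:objective}
-\log\det\bH(\bv)+\gamma\sum_{i=1}^kv_i^{1/\gamma},
\end{equation}
whose gradient is $\bv^\alpha-\bs(\bv)$. Algorithm~\ref{alg:inner} applies the accelerated method to~\eqref{eq:objective}, using the second term as the mirror map. In words, it maintains two exponential moving averages. The vector $\by$ averages the scores, and $\bv$ averages the mirror weights $\bz=\by^{1/\alpha}$. The scores are queried at a point $\bu$ that anticipates the next value of $\bv$.

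Algorithm~\ref{alg:main} calls this routine twice. The first call imposes only a floor and finds a $\frac14$-estimate. The second call works in a box around that estimate.

\begin{algorithm}[t]
\caption{$\textsc{Accelerate}(\by^{(0)},\bl,\bh,\theta,N)$, where $\mathbf 0<\bl\le\by^{(0)}\le\bh$}\label{alg:inner}
\begin{algorithmic}[1]
\State Set $\beta:=1-\theta$ and $\bv^{(0)}:=\bz^{(0)}:=(\by^{(0)})^{1/\alpha}$.
\For{$t=0,1,\dots,N-1$}
\State Set $\bu^{(t)}:=\beta\bv^{(t)}+\theta\bz^{(t)}$, and let $\widetilde\bs^{(t)}$ be the answer to a query at $\bu^{(t)}$.
\State For each $i$, let $y_i^{(t+1)}$ be the point of $[\ell_i,h_i]$ nearest to $\beta y_i^{(t)}+\theta\widetilde s_i^{(t)}$.
\State Set $\bz^{(t+1)}:=(\by^{(t+1)})^{1/\alpha}$ and $\bv^{(t+1)}:=\beta\bv^{(t)}+\theta\bz^{(t+1)}$.
\EndFor
\State \Return $\widetilde\bs^{\,p/2}$, where $\widetilde\bs$ is the answer to a query at $\bv^{(N)}$.
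\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{Accelerated Lewis iteration}\label{alg:main}
\begin{algorithmic}[1]
\Require $\bA$ with its partition into blocks, $p\ge4$, and $\eps\in(0,1)$.
\State Set $\delta:=1/(1024p^2R)$, $L:=\log(8p/\delta)$, and $\theta_1:=\frac18\max\{\alpha,\sqrt{\alpha/L}\}$.
\State $\bw':=\textsc{Accelerate}\big(\br^{2/p},\ (\delta\br)^{2/p},\ \infty,\ \theta_1,\ \lceil L/\theta_1\rceil\big)$.
\State Set $\bl:=(\frac45\bw')^{2/p}$, $\bh:=(\frac43\bw')^{2/p}$, and $\theta_2:=\frac18\sqrt\alpha$.
\State \Return $\widehat\bw:=\textsc{Accelerate}\big(\bh,\ \bl,\ \bh,\ \theta_2,\ \lceil\theta_2^{-1}\log(128p^2n/\eps^2)\rceil\big)$.
\end{algorithmic}
\end{algorithm}

Since $\alpha\le1\le L$, the step sizes of both calls satisfy
\begin{equation}\label{eq:theta}
\frac1{4p}\le\theta\le\frac{\sqrt\alpha}8\le\frac18 .
\end{equation}
It is convenient to set $\bv^{(-1)}:=\bv^{(0)}$. Then
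\begin{equation}\label{eq:v}
\bv^{(t)}=\beta\bv^{(t-1)}+\theta\bz^{(t)}\qquad\text{for all }t\ge0 .
\end{equation}
We measure progress within a call by the potential
\[
\Phi_t:=\calD\big(\bH(\bv^{(t)}),\ov\bH\big)+d\big(\by^{(t)},\ov\by\big).
\]

\begin{definition}\label{def:tame}
Step $t$ of Algorithm~\ref{alg:inner} is \emph{tame} if $\bz^{(t+1)}\le2\bz^{(t)}$ and $\bs(\bu^{(t)})\le4\by^{(t)}$.
\end{definition}

We show that tame steps contract $\Phi_t$ (Section~\ref{sec:contract}), that every step is tame (Section~\ref{sec:tame}), and that a small potential gives an accurate output (Section~\ref{sec:output}).

\subsubsection{A tame step contracts the potential}\label{sec:contract}

We begin with the inequality that replaces smoothness. Note that it allows $z_i/v_i$ to be as large as $1/\theta$.

\begin{lemma}\label{lem:matrix}
Let $\theta\in(0,\frac12]$ and $\beta=1-\theta$. Let $\bv,\bz,\bz^+\in\R^k_{>0}$ satisfy $\theta\bz\le\bv$ and $\bz^+\le2\bz$. Put $\bu:=\beta\bv+\theta\bz$, $\bv^+:=\beta\bv+\theta\bz^+$, and $\bU:=\bH(\bu)$. Then
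\[
\calD(\bH(\bv^+),\bU)\le\beta\,\calD(\bH(\bv),\bU)+2\theta^2\sum_{i=1}^ks_i(\bu)\frac{(z_i^+-z_i)^2}{z_i}.
\]
\end{lemma}

\begin{proof}
For $x<1$, let $\psi(x):=-\log(1-x)-x$. This function is convex and nonnegative, and
\[
\calD(\bX,\bU)=\Tr\psi\big(\bI-\bU^{-1/2}\bX\bU^{-1/2}\big)\qquad\text{for }\bX\succ\mathbf 0 .
\]
Let $\be_1,\dots,\be_n$ be an orthonormal eigenbasis of $\bU^{-1/2}\bH(\bv^+)\bU^{-1/2}$, and set $c_{ij}:=\|\bA_{[i]}\bU^{-1/2}\be_j\|_2^2\ge0$. Then $\sum_jc_{ij}=s_i(\bu)$ and $\sum_iu_ic_{ij}=1$. Define
\[
x_j:=\theta\sum_iz_ic_{ij},\qquad
\lambda_j:=\theta\sum_i(z_i-z_i^+)c_{ij},\qquad
b_j:=\theta\sum_i\frac{(z_i-z_i^+)^2}{z_i}c_{ij}.
\]
As $\bv^+=\bu-\theta(\bz-\bz^+)$, the eigenvalue belonging to $\be_j$ is $1-\lambda_j$. Hence $\calD(\bH(\bv^+),\bU)=\sum_j\psi(\lambda_j)$.

From $|z_i-z_i^+|\le z_i$ we get $|\lambda_j|\le x_j$ and $b_j\le x_j$. Cauchy--Schwarz gives $\lambda_j^2\le x_jb_j$. From $\bu\ge(1+\beta)\theta\bz$ we get $0<x_j\le\frac23$. Comparing the series $\psi(x)=\sum_{q\ge2}x^q/q$ term by term,
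\begin{equation}\label{eq:psi1}
\psi(\lambda_j)\le\frac{\lambda_j^2}{x_j^2}\,\psi(x_j)\le\frac{b_j}{x_j}\,\psi(x_j).
\end{equation}
Next, for $0\le x\le\frac23$,
\begin{equation}\label{eq:psi2}
\psi(x)-\beta\,\psi\Big(\frac{x-\theta}\beta\Big)=-\theta\log(1-x)-\beta\log\beta-\theta\le2\theta x .
\end{equation}
The identity uses $1-\frac{x-\theta}{\beta}=\frac{1-x}{\beta}$. The inequality uses $-\beta\log\beta\le\theta$ and $-\log(1-x)\le2x$. Combining~\eqref{eq:psi1} and~\eqref{eq:psi2} with $b_j/x_j\le1$ and $\psi\ge0$ gives
\[
\psi(\lambda_j)\le\beta\,\psi\Big(\frac{x_j-\theta}\beta\Big)+2\theta b_j .
\]

It remains to sum over $j$. Let $\bS:=\bI-\bU^{-1/2}\bH(\bv)\bU^{-1/2}$. Since $\beta\sum_iv_ic_{ij}=1-x_j$, we have $\be_j^\top\bS\be_j=(x_j-\theta)/\beta$. Jensen's inequality in an eigenbasis of $\bS$ gives $\psi(\be_j^\top\bS\be_j)\le\be_j^\top\psi(\bS)\be_j$. Therefore
\[
\sum_j\psi\Big(\frac{x_j-\theta}\beta\Big)\le\Tr\psi(\bS)=\calD(\bH(\bv),\bU).
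\]
Finally, $\sum_jb_j=\theta\sum_is_i(\bu)(z_i-z_i^+)^2/z_i$.
\end{proof}

Two error terms enter the contraction, one from the floor and one from the queries:
\begin{equation}\label{eq:errors}
\Delta:=\sum_{i:\ \ell_i>\ov y_i}\ell_i^{p/2},\qquad
E_t:=\big\langle\bz^{(t+1)}-\ov\bz,\ \widetilde\bs^{(t)}-\bs(\bu^{(t)})\big\rangle-d\big(\ov\by,\by^{(t+1)}\big).
\end{equation}
With exact queries, $E_t\le0$.

\begin{lemma}\label{lem:contract}
Suppose that $\theta\le\sqrt\alpha/8$, that $\bh\ge\ov\by$, and that step $t$ is tame. Then
\[
\Phi_{t+1}\le\beta\,\Phi_t+\theta(\Delta+E_t).
\]
\end{lemma}

\begin{proof}
We drop the index $t$, write $+$ for the index $t+1$, and put $\bU:=\bH(\bu)$.

\emph{The matrix term.} The function
\[
\Lambda(\bX):=\calD(\bX,\ov\bH)-\calD(\bX,\bU)=\Tr\big((\ov\bH^{-1}-\bU^{-1})(\bX-\ov\bH)\big)-\calD(\ov\bH,\bU)
\]
is affine, so $\Lambda(\bH(\bv^+))=\beta\Lambda(\bH(\bv))+\theta\Lambda(\bH(\bz^+))$. Since $\bs(\ov\bz)=\ov\by$ and $\calD\ge0$, we have $\Lambda(\bH(\bz^+))\le\langle\bz^+-\ov\bz,\ov\by-\bs(\bu)\rangle$.

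By~\eqref{eq:v}, $\theta\bz\le\bv$, so Lemma~\ref{lem:matrix} applies. Using tameness, $\theta^2\le\alpha/64$, and Fact~\ref{fact:d}(c),
\[
\calD(\bH(\bv^+),\bU)-\beta\calD(\bH(\bv),\bU)\le\frac\alpha8\sum_iy_i\frac{(z_i^+-z_i)^2}{z_i}\le\frac12d(\by,\by^+)\le\beta\,d(\by,\by^+).
\]
Together these give
\begin{equation}\label{eq:matrixterm}
\calD(\bH(\bv^+),\ov\bH)\le\beta\calD(\bH(\bv),\ov\bH)+\beta\,d(\by,\by^+)+\theta\langle\bz^+-\ov\bz,\ov\by-\bs(\bu)\rangle .
\end{equation}

\emph{The vector term.} Let $\by^\circ:=\beta\by+\theta\widetilde\bs$ be the update before clipping. Fact~\ref{fact:d}(b) gives
\[
\beta d(\by,\ov\by)=\beta d(\by,\by^+)+\beta d(\by^+,\ov\by)+\langle\bz^+-\ov\bz,\beta(\by-\by^+)\rangle .
\]
Substitute $\beta(\by-\by^+)=(\by^\circ-\by^+)+\theta(\by^+-\ov\by)+\theta(\ov\by-\widetilde\bs)$. By Fact~\ref{fact:d}(a), the middle summand contributes $\theta d(\by^+,\ov\by)+\theta d(\ov\by,\by^+)$. Rearranging,
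\begin{equation}\label{eq:vectorterm}
\begin{split}
d(\by^+,\ov\by)={}&\beta d(\by,\ov\by)-\beta d(\by,\by^+)-\theta d(\ov\by,\by^+)\\
&+\theta\langle\bz^+-\ov\bz,\widetilde\bs-\ov\by\rangle+\langle\bz^+-\ov\bz,\by^+-\by^\circ\rangle .
\end{split}
\end{equation}

Consider the contribution of coordinate $i$ to the last inner product. It is zero if $i$ is not clipped. It is nonpositive if $i$ is clipped down to $h_i\ge\ov y_i$, or up to a floor $\ell_i\le\ov y_i$. In the remaining case, $y_i^+=\ell_i>\ov y_i$. Here $y_i^\circ\ge\beta y_i\ge\beta\ell_i$, so the contribution is at most $\ell_i^{1/\alpha}\cdot\theta\ell_i=\theta\ell_i^{p/2}$. The last inner product is thus at most $\theta\Delta$. Adding~\eqref{eq:matrixterm} and~\eqref{eq:vectorterm} proves the lemma.
\end{proof}

\subsubsection{Every step is tame}\label{sec:tame}

Consider the first call. The next lemma says that a score cannot be far above its moving average unless that average has already moved well away from the floor. Its proof does not use the potential.

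\begin{lemma}\label{lem:invariant}
In the first call, with $\eta$-accurate queries for some $\eta\in[0,1)$, every $i\in[k]$ and $t\ge0$ satisfy
\[
(1-\eta)\,s_i(\bv^{(t-1)})\le y_i^{(t)}+\sqrt{\big(y_i^{(t)}\big)^2-\ell_i^2}.
\]
\end{lemma}

\begin{proof}
Fix $i$, and write $y_t:=y_i^{(t)}$, $\ell:=\ell_i$, and $\sigma_t:=(1-\eta)s_i(\bv^{(t)})$. The first call has no ceiling, so
\begin{equation}\label{eq:yrec}
y_{t+1}=\max\big\{\ell,\ \beta y_t+\theta\widetilde s_i^{(t)}\big\}.
\end{equation}
By~\eqref{eq:v}, we have $\bv^{(t)}\ge\beta\bv^{(t-1)}$ and $(1+\beta)\bv^{(t)}=\bu^{(t)}+\beta\bv^{(t-1)}$. Parts (a) and (b) of Fact~\ref{fact:scores} then give, respectively,
\begin{equation}\label{eq:sigma}
\sigma_{t-1}\ge\beta\sigma_t\qquad\text{and}\qquad
\widetilde s_i^{(t)}\ge(1-\eta)s_i(\bu^{(t)})\ge(1+\beta)\sigma_t-\beta\sigma_{t-1}.
\end{equation}
Define
\[
g(\sigma):=\begin{cases}\ell&\text{if }\sigma\le\ell,\\[2pt]
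\frac12\big(\sigma+\ell^2/\sigma\big)=\ell+\frac{(\sigma-\ell)^2}{2\sigma}&\text{if }\sigma\ge\ell.\end{cases}
\]
This function is nondecreasing, and $g(\sigma)\le\max\{\sigma,\ell\}$. It also satisfies
\begin{equation}\label{eq:g}
\beta g(\beta\sigma)+\theta\sigma\ge g(\sigma)\qquad\text{for }\sigma>\ell .
\end{equation}
Indeed, if $\beta\sigma\ge\ell$, the left side is $\frac12((\beta^2+2\theta)\sigma+\ell^2/\sigma)$, and $\beta^2+2\theta=1+\theta^2\ge1$. If $\beta\sigma<\ell$, the left side is $\ell+\theta(\sigma-\ell)$, and $\theta>(\sigma-\ell)/\sigma$.

We prove by induction that
\begin{equation}\label{eq:inv}
y_t\ge\theta\sigma_{t-1}+\beta g(\sigma_{t-1})\qquad\text{for all }t\ge0 .
\end{equation}
For $t=0$, Fact~\ref{fact:scores}(c) and $\bv^{(-1)}=\br^\gamma$ give $\sigma_{-1}\le r_i^{1-\gamma}=y_0$. Also $\ell\le y_0$, so~\eqref{eq:inv} holds.

Now assume~\eqref{eq:inv} for $t$. If $\sigma_t\le\ell$, then $\theta\sigma_t+\beta g(\sigma_t)\le\ell\le y_{t+1}$. If $\sigma_t>\ell$, then~\eqref{eq:yrec}, \eqref{eq:sigma}, the monotonicity of $g$, and~\eqref{eq:g} give
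\begin{align*}
y_{t+1}&\ge\beta\big[\theta\sigma_{t-1}+\beta g(\sigma_{t-1})\big]+\theta\big[(1+\beta)\sigma_t-\beta\sigma_{t-1}\big]\\
&=\theta\sigma_t+\beta\big[\beta g(\sigma_{t-1})+\theta\sigma_t\big]
\ \ge\ \theta\sigma_t+\beta\big[\beta g(\beta\sigma_t)+\theta\sigma_t\big]
\ \ge\ \theta\sigma_t+\beta g(\sigma_t).
\end{align*}
This proves~\eqref{eq:inv}.

The lemma is immediate when $\sigma_{t-1}\le y_t$. Otherwise $\sigma_{t-1}>\ell$, so $\sigma_{t-1}\ge g(\sigma_{t-1})$, and~\eqref{eq:inv} gives $y_t\ge\frac12(\sigma_{t-1}+\ell^2/\sigma_{t-1})$. This rearranges to $(\sigma_{t-1}-y_t)^2\le y_t^2-\ell^2$.
\end{proof}

\begin{lemma}\label{lem:tame1}
If $\eta\le1/(4p)$, then every step of the first call is tame.
\end{lemma}

\begin{proof}
Fix $i$ and $t$. Write $\theta:=\theta_1$, $y:=y_i^{(t)}$, $y^+:=y_i^{(t+1)}$, and $\rho:=\sqrt{1-\ell_i^2/y^2}\le1$. By~\eqref{eq:theta}, $\eta\le\theta$, so $1-\eta\ge\beta$ and $1+\eta\le1/\beta$. Since $\bu^{(t)}\ge\beta\bv^{(t)}\ge\beta^2\bv^{(t-1)}$, Fact~\ref{fact:scores}(a) and Lemma~\ref{lem:invariant} give
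\[
s_i(\bu^{(t)})\le\beta^{-3}(1+\rho)y\le4y,\qquad
\widetilde s_i^{(t)}\le\beta^{-4}(1+\rho)y\le(1+6\theta+2\rho)y .
\]
The last inequality uses $(1-\theta)^{-4}\le1+6\theta\le2$ for $\theta\le\frac18$. The first bound is one of the two conditions for tameness.

It remains to show that $z^+\le2z$, and we may assume $y^+>y$. Then the floor is inactive, so $y^+=\beta y+\theta\widetilde s_i^{(t)}$ and $\widetilde s_i^{(t)}>y$. By Fact~\ref{fact:scores}(c) and $u_i^{(t)}\ge\theta z$,
\[
y<\widetilde s_i^{(t)}\le2s_i(\bu^{(t)})\le\frac{2r_i}{\theta z}.
\]
Hence $y^{p/2}=yz\le2r_i/\theta\le8pr_i$. As $\ell_i^{p/2}=\delta r_i$, it follows that $y/\ell_i\le e^{2L/p}\le e^{\alpha L}$, and so $\rho\le\min\{1,\sqrt{2\alpha L}\}$. Whichever term attains the maximum in the definition of $\theta_1$, we obtain $\theta\rho\le\sqrt2\,\alpha/8$. Therefore
\[
\log\frac{z^+}z=\frac1\alpha\log\frac{y^+}y\le\frac\theta\alpha\Big(\frac{\widetilde s_i^{(t)}}y-1\Big)\le\frac{6\theta^2+2\theta\rho}\alpha\le\frac6{64}+\frac{\sqrt2}4<\log2 .\qedhere
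\]
\end{proof}

In the second call, the box alone guarantees tameness.

\begin{lemma}\label{lem:tame2}
If $\bw'$ is a $\frac14$-estimate of $\ov\bw$, then the second call has $\bl\le\ov\by\le\bh$, and all its steps are tame.
\end{lemma}

\begin{proof}
The hypothesis gives $\frac45\bw'\le\ov\bw\le\frac43\bw'$, which is the first claim. The box $[\bl^{1/\alpha},\bh^{1/\alpha}]$ contains $\ov\bz$ and every $\bz^{(t)}$. By convexity it also contains every $\bv^{(t)}$ and $\bu^{(t)}$. Its endpoints have ratio $(5/3)^\gamma\le5/3$ in each coordinate. Thus $\bz^{(t+1)}\le2\bz^{(t)}$ and $\bu^{(t)}\ge\frac35\ov\bz$. By Fact~\ref{fact:scores}(a), $\bs(\bu^{(t)})\le\frac53\ov\by\le\frac53(\frac53)^{2/p}\by^{(t)}\le4\by^{(t)}$.
\end{proof}

\subsubsection{From the potential to a coordinatewise bound}\label{sec:output}

The following lemma handles the start and the end of a call. Part (b) is the recovery argument of~\cite{GSZ26,Pad26}, proved again here with query error included.

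\begin{lemma}\label{lem:ends}
Consider a call of Algorithm~\ref{alg:inner}.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $\by^{(0)}\ge\ov\by$, then $\Phi_0\le2\sum_i(y_i^{(0)})^{p/2}$.
\item Let $\xi\in(0,1)$. If $\Phi_N\le\xi^2/(16p^2)$ and $\eta\le\xi/(4p)$, then the output is a $\xi$-estimate of $\ov\bw$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\bv^{(0)}=\bz^{(0)}\ge\ov\bz$, so $\bH(\bv^{(0)})\succeq\ov\bH$ and $\log\det(\ov\bH^{-1}\bH(\bv^{(0)}))\ge0$. Hence
\[
\calD(\bH(\bv^{(0)}),\ov\bH)\le\Tr\big(\ov\bH^{-1}\bH(\bz^{(0)})\big)=\langle\bz^{(0)},\ov\by\rangle\le\sum_i(y_i^{(0)})^{p/2}.
\]
Fact~\ref{fact:d}(d) gives the same bound for $d(\by^{(0)},\ov\by)$.

(b) Let $a:=\xi/(4p)$. Each eigenvalue $\lambda$ of $\ov\bH^{-1}\bH(\bv^{(N)})$ satisfies
\[
(\sqrt\lambda-1)^2\le\lambda-1-\log\lambda\le\Phi_N\le a^2,
\]
where the first inequality follows from $\log\lambda\le2(\sqrt\lambda-1)$. Thus $(1-a)^2\ov\bH\preceq\bH(\bv^{(N)})\preceq(1+a)^2\ov\bH$. This gives $(1+a)^{-2}\ov\by\le\bs(\bv^{(N)})\le(1-a)^{-2}\ov\by$. Including the query error,
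\[
(1-a)^3\,\ov\by\le\widetilde\bs\le(1-a)^{-3}\,\ov\by .
\]
Raise this to the power $p/2$. Bernoulli's inequality gives $(1-a)^{3p/2}\ge1-\xi/2$, and $(1-\xi/2)^{-1}\le1+\xi$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:correct}
Suppose that all queries are $\eta$-accurate with $\eta\le\eps/(16p)$, and that $E_t\le\eps^2/(512p^2)$ at every tame step of either call. Then Algorithm~\ref{alg:main} returns an $\eps$-estimate of $\ov\bw$.
\end{proposition}

\begin{proof}
If $\bh\ge\ov\by$ and all steps of a call are tame, then Lemma~\ref{lem:contract} and $\theta\sum_{j\ge0}\beta^j=1$ give
\begin{equation}\label{eq:unroll}
\Phi_N\le e^{-\theta N}\Phi_0+\Delta+\frac{\eps^2}{512p^2}.
\end{equation}

In the first call, all steps are tame by Lemma~\ref{lem:tame1}. Since $\ov\bw\le\br$, Lemma~\ref{lem:ends}(a) gives $\Phi_0\le2R$. Also $\Delta\le\delta R$ and $e^{-\theta N}\le e^{-L}\le\delta/2$. So~\eqref{eq:unroll} gives
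\[
\Phi_N\le2\delta R+\frac1{512p^2}=\frac1{256p^2}.
\]
By Lemma~\ref{lem:ends}(b) with $\xi=\frac14$, the vector $\bw'$ is a $\frac14$-estimate.

In the second call, Lemma~\ref{lem:tame2} shows that all steps are tame, that $\bh\ge\ov\by$, and that $\Delta=0$. Lemma~\ref{lem:ends}(a) gives $\Phi_0\le2\sum_i\frac43w_i'\le4n$. So~\eqref{eq:unroll} gives
\[
\Phi_N\le\frac{\eps^2}{32p^2}+\frac{\eps^2}{512p^2}\le\frac{\eps^2}{16p^2}.
\]
Lemma~\ref{lem:ends}(b) with $\xi=\eps$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With exact queries, $\eta=0$ and $E_t\le0$, so Proposition~\ref{prop:correct} gives correctness. A call with $N$ steps makes $N+1$ queries. We have $L=\Theta(\log(pR))$ and $\alpha=\Theta(1/p)$, so the first call makes
\[
O(L/\theta_1)=O\big(\min\{pL,\ \sqrt p\,L^{3/2}\}\big)
\]
queries. The second call makes $O(\sqrt p\log(pn/\eps))=O(\sqrt p\,L+\sqrt p\log(1/\eps))$ queries, since $n\le R$. The sum is~\eqref{eq:bound}.
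\end{proof}

\subsection{Computing via approximate leverage scores}\label{sec:approx}

By Proposition~\ref{prop:correct}, we only have to bound $E_t$. The negative term in its definition~\eqref{eq:errors} absorbs the query error up to second order.

\subsubsection{The query error enters quadratically}

\begin{lemma}\label{lem:noise}
If the queries are $\eta$-accurate with $\eta\le\alpha/20$, then $E_t\le100\eta^2n/\alpha$ at every tame step of either call.
\end{lemma}

\begin{proof}
Let $\kappa:=5\eta\le\alpha/4$. Since $\by^{(t)}\le\bh$, the update rule gives $\by^{(t+1)}\ge\beta\by^{(t)}\ge\frac78\by^{(t)}$. By tameness,
\[
\big|\widetilde s_i^{(t)}-s_i(\bu^{(t)})\big|\le4\eta\,y_i^{(t)}\le\kappa\,y_i^{(t+1)}.
\]
As $\sum_i\ov w_i=n$, it therefore suffices to prove, for all $i$ and all $y>0$, that
\begin{equation}\label{eq:noise}
\kappa\,y\,|z-\ov z_i|\le d(\ov y_i,y)+\frac{4\kappa^2}\alpha\,\ov w_i .
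\end{equation}
If $z\le2\ov z_i$, then $y\le2\ov y_i$, and the AM--GM inequality gives
\[
\kappa y|z-\ov z_i|\le2\kappa\ov y_i|z-\ov z_i|\le\frac{\alpha\ov y_i(z-\ov z_i)^2}{4\ov z_i}+\frac{4\kappa^2}\alpha\,\ov y_i\ov z_i .
\]
Now Fact~\ref{fact:d}(c) and $\ov y_i\ov z_i=\ov w_i$ give~\eqref{eq:noise}.

If $z>2\ov z_i$, then $y-\ov y_i\ge(1-2^{-\alpha})y\ge\alpha y/2$. The integrand in Fact~\ref{fact:d}(a) is concave, so it lies above its chord. Hence
\[
d(\ov y_i,y)\ge\tfrac12(z-\ov z_i)(y-\ov y_i)\ge\tfrac\alpha4\,y\,(z-\ov z_i)\ge\kappa\,y\,(z-\ov z_i).\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:approx}}

\begin{proof}
Let $\eta:=\eps/(160p^{3/2}\sqrt n)$. Then $\eta\le\eps/(16p)$ and $\eta\le\alpha/20$. Since $1/\alpha\le p/2$, Lemma~\ref{lem:noise} gives $E_t\le50\eta^2np=\eps^2/(512p^2)$ at every tame step. Proposition~\ref{prop:correct} applies, and the number of queries is unchanged.
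\end{proof}

\section{An additional perspective: the direct iteration is linear in $p$}\label{sec:lower}

We close by checking that a new algorithm was needed. In the row-wise case with $m>n$, the method of~\cite{Pad26} starts from $w_i^{(0)}=n/m$ and repeats
\[
w_i^{(t+1)}:=(w_i^{(t)})^\gamma\,s_i\big((\bw^{(t)})^\gamma\big).
\]
After $N$ steps it outputs $\bs((\bw^{(N-1)})^\gamma)^{p/2}$.

\begin{proposition}\label{prop:lower}
Let $p\ge4$ and $\bA=(1,\ e^{-1/p})^\top\in\R^{2\times1}$. If the above output is an $\eps$-estimate of $\ov\bw$, then $N\ge\frac p8\log\frac1{12\eps}$.
\end{proposition}

\begin{proof}
Here $\ov\bw$ is proportional to $(1,e^{-1})$, and $\ov\bw$ and all the iterates have coordinate sum $1$. The quantity $x_t:=\log(w_1^{(t)}/w_2^{(t)})$ satisfies $x_0=0$ and $x_{t+1}=\gamma x_t+2/p$. Hence $x_t=1-\gamma^t$.

Let $\bw:=\bw^{(N-1)}$, $x:=x_{N-1}$, and $F(x):=\log(1+e^x)$. The squared entries of $\bA$ equal $\ov\bH\,\ov w_j^{1-\gamma}$, where $\ov\bH$ is now a scalar. So in each coordinate, the ratio of the output to $\ov\bw$ is
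\[
\Big(\sum_jw_j^\gamma\,\ov w_j^{1-\gamma}\Big)^{-p/2}=\exp\Big(\frac p2\big[\gamma F(x)+(1-\gamma)F(1)-F(\gamma x+1-\gamma)\big]\Big).
\]
Since $F''\ge\frac16$ on $[0,1]$, the bracket is at least $\frac1{12}\gamma(1-\gamma)(1-x)^2$. The ratio is therefore at least $1+\gamma^{2N}/12$. For $p\ge4$ we have $\gamma\ge e^{-4/p}$, so an $\eps$-estimate requires $e^{-8N/p}\le12\eps$.
\end{proof}

Two questions remain open. One is whether the exponent $3/2$ in~\eqref{eq:bound} can be lowered to $1$. The extra $\sqrt{\log(pR)}$ comes only from the step size required by Lemma~\ref{lem:tame1}. The other is whether any algorithm in this model can do better than $\sqrt p$.

\appendix

\section{Omitted proofs of supporting facts}\label{app:facts}

\begin{proof}[Proof of Fact~\ref{fact:scores}]
The map $\bv\mapsto\bH(\bv)$ is linear and order preserving. Matrix inversion reverses the semidefinite order and is operator convex on positive definite matrices. This gives (a) and (b).

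For (c), $s_i(\bv)>0$ because $\bA_{[i]}\neq\mathbf 0$. The matrix $v_i\bH(\bv)^{-1/2}\bA_{[i]}^\top\bA_{[i]}\bH(\bv)^{-1/2}$ is positive semidefinite, has rank $r_i$, and has trace $v_is_i(\bv)$. These $k$ matrices sum to $\bI$. So each has eigenvalues at most $1$, and their traces sum to $n$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:d}]
Both $d(y,y')$ and the integral in (a) equal $(1-\gamma)yz+\gamma y'z'-yz'$. The second identity in (a) and the identity in (b) follow by expanding the definition of $d$.

For (c), the function $z'\mapsto\int_z^{z'}(x^\alpha-y)\,dx$ and its derivative vanish at $z'=z$. Since $\alpha\le1$, its second derivative on $(0,2z]$ is at least $\alpha(2z)^{\alpha-1}\ge\alpha y/(2z)$. Taylor's theorem gives the claim.

For (d), we have $d(y,y')=\int_{z'}^z(y-x^\alpha)\,dx\le yz$.
\end{proof}

\section{Omitted proof on John ellipsoids}\label{app:john}

\begin{proof}[Proof of Corollary~\ref{cor:john}]
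Take $p:=\max\{4,\ 8\eps^{-1}\log(m/n)\}$, and use Corollary~\ref{cor:rows} to compute an $\frac\eps8$-estimate $\widehat\bw$. Since $p=O(\eps^{-1}\log(2m))$, this takes $O(\eps^{-1/2}\log^2(2m/\eps))$ computations.

Let $\bv:=\widehat\bw^\gamma$, so that $(1-\frac\eps8)\ov\bz\le\bv\le(1+\frac\eps8)\ov\bz$. Row-wise Lewis weights are at most $1$, so Fact~\ref{fact:scores}(a) gives
\[
s_i(\bv)\le\frac{\ov y_i}{1-\eps/8}\le e^{\eps/7}.
\]
By H\"older's inequality, $\sum_i\ov z_i\le n^\gamma m^{1-\gamma}=n(m/n)^{2/p}\le ne^{\eps/4}$. Hence $\sum_iv_i\le ne^{3\eps/8}$.

The vector $\bx:=n\bv/\sum_jv_j$ has coordinate sum $n$, and
\[
s_i(\bx)=s_i(\bv)\cdot\frac{\sum_jv_j}n\le e^{\eps/7+3\eps/8}\le2^{\eps}\le1+\eps .
\]
This is~\eqref{eq:john}.
\end{proof}

\end{document}
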